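\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Square-Root Separation between Randomized and Deterministic Oblivious Time-Space Tradeoffs, and a Matching Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit total function with $n$ input bits and at most $n$ output bits such that:
\begin{itemize}
\item A randomized oblivious algorithm with one-way access to its random bits computes it in space $O(\log n)$ and time $O(n\log n)$, with error at most $1/n$;
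\item Its deterministic oblivious time-space tradeoff is $T^2S=\widetilde{\Theta}(n^3)$, for all $\log n\le S\le n$.
\end{itemize}
The best previous lower bound for such a separation, due to Yu and Zhan, was $T^2S\ge\tOm(n^{2.5})$. The time overhead that is provably necessary for black-box derandomization of logspace thus rises from $\tOm(n^{1/4})$ to $\tOm(n^{1/2})$.

We also show that the exponent $1/2$ is a barrier. An overhead of $n^{1/2+\Omega(1)}$, for any function with a randomized oblivious logspace algorithm, would yield a decision problem in $\mathsf P$ that needs time $n^{1+\Omega(1)}$ on oblivious branching programs with polylogarithmic space. Any polynomial overhead against non-oblivious programs would do the same for general branching programs.

For total search problems, where the output need not be unique, we go past the barrier and prove an overhead of $\tOm(n)$. This is optimal for zero-error algorithms.
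\end{abstract}

\section{Introduction}

Polynomial time-space lower bounds for branching programs are known for many functions with long outputs, such as sorting \cite{BC82} and matrix-vector multiplication \cite{Yes84,Abr91}. They are usually proved by the method of Borodin and Cook \cite{BC82}. One cuts the program into short stages, and shows that on a random input no stage is likely to produce many correct outputs. Since the input distribution is fixed before the program, the resulting bounds apply to randomized programs too, and cannot tell us whether randomness helps.

Yu and Zhan \cite{YZ24} showed that it does help for \emph{oblivious} programs, whose query positions do not depend on the input. Their total function \textsc{Non-Occurring Elements}, with a divisibility condition built in, has a randomized oblivious algorithm with space $O(\log n)$ and time $O(n\log n)$. Deterministic oblivious programs for it need $T^2S\ge\tOm(n^{2.5})$. So a \emph{black-box} derandomization, meaning one that keeps the queries oblivious, must lose a factor $\tOm(n^{1/4})$ in time if it keeps the space polylogarithmic. They conjectured that the separation extends to non-oblivious programs, and that the overhead can be raised to $\tOm(n)$. We study the quantitative question:

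\begin{quote}\emph{How much time can randomness save when a total multi-output function is computed in small space?}\end{quote}

We prove that it can save a factor $\tOm(\sqrt n)$ for oblivious programs, and that a larger exponent cannot be proved without a breakthrough on decision problems. Our function takes parities of ORs of input blocks, at all block lengths simultaneously.

\begin{definition}\label{def:ep}
Let $n=2^\nu$, and let $\kappa$ be the least power of two with $\kappa\ge\nu$. A \emph{scale} is a power of two $D\ge2$ with $\kappa D^2\le n$. At scale $D$, split $x\in\{0,1\}^n$ into $u=n/k$ consecutive blocks of length $k=\kappa D$. Call $x$ \emph{$D$-valid} if each block has Hamming weight either $0$ or at least $k/2$. Let $c\in\F_2^u$ list the ORs of the blocks, and put
\[
f_D(x)=\begin{cases}M_D\,c&\text{if $x$ is $D$-valid,}\\ 0^u&\text{otherwise.}\end{cases}
\]
Here $M_D\in\F_2^{u\times u}$ is the adjacency matrix of an explicit $D$-regular expander, specified in Section~\ref{sec:sep}. The function \textsc{ExpanderParities} (\textsc{EP}) outputs the concatenation of $f_D(x)$ over all scales $D$.
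\end{definition}

The function is total, and it has $\sum_D n/(\kappa D)\le n$ output bits.

\begin{theorem}\label{thm:main}
Let $n$ be a sufficiently large power of two.
\begin{enumerate}
\item A randomized oblivious branching program with space $O(\log n)$, time $O(n\log n)$ and one-way access to random bits computes \textsc{EP} with probability at least $1-1/n$.
\item Every deterministic oblivious branching program for \textsc{EP} with space $S$ and time $T$ satisfies
\[T^2(S+\log n)\ge\Omega(n^3/\log^7 n).\]
\item For every $\log n\le S\le n$, a deterministic oblivious branching program computes \textsc{EP} with space $O(S)$ and time $O(\sqrt{n^3/S}+n\log n)$.
\end{enumerate}
\end{theorem}

The randomized resources are the same as in \cite{YZ24}. With polylogarithmic space, the deterministic time bound improves from $\tOm(n^{5/4})$ to $\tOm(n^{3/2})$. With time $\tO(n)$, the deterministic space bound improves from $\tOm(\sqrt n)$ to $\tOm(n)$. The latter is the largest possible, since $n$ bits hold the entire input.

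The proof is in Section~\ref{sec:sep}. From \cite{YZ24} we take the idea of choosing the hard distribution after seeing the program, so that each stage misses a few redundantly stored values. The gain comes from making each missed value count for more. In their function, a missed value has only a small chance of refuting a given output. In ours, any moderately large set of outputs contains many linearly independent parities of the missed values, and each of them is a coin toss for that stage.

\begin{remark}
\textsc{EP} is easy for deterministic \emph{non-oblivious} programs. On a $D$-valid input, such a program can greedily choose $O(\log n)$ offsets in $[k]$ that together reveal a $1$ in every nonzero block, since some offset always works for half of the remaining ones. It then reads only those offsets. This takes space $O(\log^2n)$ and time $\tO(n)$.
\end{remark}

\subsection{Larger Separations and Decision Problems}

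The following problem is open both for general and for oblivious branching programs; see \cite{BNS92,YZ24} and the recent account in \cite{GSV26}.

\begin{problem}\label{open}
Exhibit an explicit decision problem on $N$ bits for which deterministic branching programs with space $\polylog(N)$ need time $N^{1+\Omega(1)}$.
\end{problem}

Yu and Zhan showed that separations for certain specific functions, such as two-step pointer chasing and set intersection, would solve this problem. We prove a statement of this kind for \emph{all} functions, and its threshold is the exponent in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:barrier}
Let $F$ be a multi-output function computed with probability at least $2/3$ by a randomized logspace algorithm that makes $T$ queries, and let $\varepsilon>0$.
\begin{enumerate}
\item Suppose the algorithm is oblivious, and every language in $\mathsf P$ has deterministic oblivious branching programs with space $\polylog(N)$ and time $O(N^{1+\varepsilon})$. Then $F$ has deterministic oblivious branching programs with space $\polylog(n)$ and time $\tO\big(\sqrt n\,(T+n^{1+\varepsilon})\big)$.
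\item Suppose every language in $\mathsf P$ has deterministic branching programs with space $\polylog(N)$ and time $O(N^{1+\varepsilon})$. Then $F$ has deterministic branching programs with space $\polylog(n)$ and time $\tO(T+n^{1+\varepsilon})$.
\end{enumerate}
\end{theorem}

Take $T\ge n$ and $\varepsilon=\delta/2$. By the first part, proving an overhead of $n^{1/2+\delta}$ against oblivious programs solves the oblivious case of Open Problem~\ref{open}. By the second part, proving an overhead of $n^\delta$ against general programs solves it in full. We neither prove nor refute the two conjectures of \cite{YZ24} for functions. Theorem~\ref{thm:barrier}, proved in Section~\ref{sec:barrier}, shows that each of them requires a breakthrough.

The proof of Theorem~\ref{thm:barrier} assembles the output from fragments of different randomized runs. This works because all successful runs agree. If several outputs are allowed, the conjectured linear overhead can be proved unconditionally in the oblivious model.

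\begin{theorem}\label{thm:search}
There is an explicit total search problem on $2n$ input bits, with at most $n$ output statements, such that:
\begin{enumerate}
\item A zero-error randomized oblivious branching program solves it in space $O(\log n)$ and time $O(n\log n)$, with failure probability at most $1/n$.
\item Every deterministic oblivious branching program for it with space $S$ and time $T$ satisfies $T(S+\log n)\ge\tOm(n^2)$.
\end{enumerate}
\end{theorem}

Zero-error programs can always be derandomized with overhead $O(n)$, so this is optimal up to polylogarithmic factors. Both facts are proved in Section~\ref{sec:search}.

\subsection{Related Works}

\paragraph{Decoding in Small Space.}
The blocks of a valid input behave like a repetition code with erasures. Gronemeier \cite{Gro06} proved a quadratic time-space lower bound for non-adaptive deterministic decoding of good codes, where the adversary can corrupt what a stage reads. Cook and Moshkovitz \cite{CM24} contrast this with efficient randomized decoders, and construct efficient adaptive deterministic ones. Gronemeier's programs follow a fixed schedule for their writes as well as their reads. In the model of \cite{YZ24} and of this paper, the time at which an output is produced may depend on the input. A program can then postpone its outputs past a corrupted stage, so the adversary must defeat all stages with one input distribution.

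\paragraph{Matrix-Vector Products.}
Deriving time-space tradeoffs from the ranks of submatrices goes back to Yesha \cite{Yes84} and Abrahamson \cite{Abr91}. Our matrices must be sparse for the randomized algorithm to be fast, so we prove the rank condition only for column sets that the adversary picks. The matrices come from the standard small-bias sets based on dual BCH codes (see \cite{NN93}).

\paragraph{The Overhead of Derandomization.}
Chen and Tell \cite{CT21} derandomize time-bounded algorithms with nearly linear overhead under hardness assumptions. Hoza \cite{Hoza19} studies derandomization with small time and space together. Pyne and Tell \cite{PT25} prove an unconditional polynomial overhead for a different task, the composition of low-space algorithms. Our proof of Theorem~\ref{thm:barrier} uses the sampling arguments of Adleman \cite{Adl78} and Newman \cite{New91}, and Nisan's generator \cite{Nis92}. Its progress measure, a shrinking set of missing outputs, is similar in spirit to the iterative correction of \cite{CM24}. The additional task here is to make progress on a query schedule that is fixed in advance.

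\section{Preliminaries}

Logarithms are in base $2$, and $\tO,\tOm,\widetilde\Theta$ hide factors of $\polylog(n)$. For a matrix $M$, we write $M[R,H]$ for the submatrix with rows $R$ and columns $H$.

\paragraph{Branching Programs.}
We use the model of \cite{YZ24}. A deterministic branching program on $\Sigma^n$, with time $T$ and space $S$, has layers $0,\dots,T$ of at most $2^S$ nodes each, and one start node. A node before the last layer queries an input position, and has one edge to the next layer for each possible answer. The program is \emph{oblivious} if the position depends only on the layer. A randomized (oblivious) program is a distribution over deterministic (oblivious) programs. It has \emph{one-way access} to random bits if the random choices in different layers are independent.

\paragraph{Outputs.}
Each edge carries a set of \emph{output statements}, such as ``coordinate $j$ equals $b$''. We identify $F(x)$ with its set of statements. A program computes $F$ on $x$ if the union of the sets along its path is $F(x)$. Statements may be repeated, and may come in any order. Throughout, $|\Sigma|\le\poly(n)$ and statements have $O(\log n)$ bits.

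A total search problem allows a nonempty family of such sets for each input. A \emph{zero-error} program announces success or failure at its last node, and its output is allowed whenever it announces success.

\paragraph{Logspace Algorithms.}
A randomized logspace algorithm is a polynomial-time machine with $O(\log n)$ bits of workspace, query access to the input and a one-way random tape, which prints output statements. It is oblivious if its sequence of query positions is determined by $n$ and the random tape. Fixing the tape turns it into a deterministic branching program with space $O(\log n)$, whose nodes are its configurations at the queries. Edges used by no input are set arbitrarily. This program is oblivious if the algorithm is.

\paragraph{Tools.}
For a sum $X$ of independent indicators we use the Chernoff bounds
\[
\Pr[X\ge2\mu]\le e^{-\mu/3}\ \text{ if }\mathbb EX\le\mu,\qquad
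\Pr[X\le\mu/2]\le e^{-\mu/8}\ \text{ if }\mathbb EX\ge\mu.
\]
We also use four published results.

\begin{theorem}[\cite{CU57}]\label{thm:cu}
If $\phi\in\F_{2^d}[Y]$ has odd degree $e$, then
$\big|\sum_{a\in\F_{2^d}}(-1)^{\mathrm{Tr}(\phi(a))}\big|\le(e-1)2^{d/2}$.
\end{theorem}

\begin{theorem}[\cite{Nis92}]\label{thm:nisan}
There is a polynomial-time generator with seed length $O(\log^2n)$ that fools, with error $1/100$, all read-once branching programs of width and length $\poly(n)$ that read their bits in order.
\end{theorem}

\begin{theorem}[\cite{BR94}]\label{thm:br}
Let $t\ge4$ be even, and let $X$ be a sum of $t$-wise independent $[0,1]$-valued variables, with $\mathbb EX=\mu$. For $A>0$,
$\Pr[|X-\mu|\ge A]\le8\big((t\mu+t^2)/A^2\big)^{t/2}$.
In particular, $\Pr[X=0]\le2^{3-t}$ when $\mu\ge8t$.
\end{theorem}

\begin{theorem}[\cite{TUZ07}]\label{thm:tuz}
There is a constant $c$ such that, for all sufficiently large powers of two $K\le N$, one can construct in time $\poly(N)$ a bipartite graph with $N$ left vertices, left degree at most $\log^cN$ and $W\ge K/\log^cN$ right vertices, in which every $K$ left vertices have at least $3W/4$ neighbors.
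\end{theorem}

\section{A Tight Tradeoff for Oblivious Computation}\label{sec:sep}

This section proves Theorem~\ref{thm:main}. We first specify the matrix $M_D$ in Definition~\ref{def:ep}.

Write $D=2^d$ and $u=2^v$. Since $\kappa D^2\le n$, we have $u\ge D$. Index the blocks and the coordinates of $f_D$ by $\F_2^v$. Represent $\F_D$ by $d$-bit strings, using the lexicographically first irreducible polynomial of degree $d$. Let $q=\lceil v/d\rceil\le\nu$. For $a\in\F_D$, let $g(a)\in\F_2^v$ consist of the first $v$ bits of
\[(a,a^3,a^5,\dots,a^{2q-1}).\]
The map $g$ is injective because $v\ge d$. Set $M_D[i,j]=1$ exactly when $i+j$ is in the image of $g$. The matrix is symmetric and has $D$ ones in every row.

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Handle the scales one at a time. At scale $D$, first check $D$-validity exactly, in one pass over the input.

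Then go through the coordinates $i\in\F_2^v$. For each $a\in\F_D$, query $2\nu$ fresh uniformly random positions of block $i+g(a)$, and take their OR as an estimate of $c_{i+g(a)}$. Coordinate $i$ of the output is the parity of these $D$ estimates if the input is $D$-valid, and $0$ otherwise. The queries are made in either case, so the program is oblivious. It keeps only $O(1)$ counters and bits.

A scale costs $n+2\nu uD=n+2\nu n/\kappa\le3n$ queries, and there are at most $\nu$ scales. On a $D$-valid input, each estimate is wrong with probability at most $2^{-2\nu}=n^{-2}$. There are at most $\nu\cdot n/\kappa\le n$ estimates in all, so the error is at most $1/n$.
\end{proof}

This is also a randomized logspace algorithm running in time $\tO(n)$. Each $g(a)$ takes $O(\nu)$ field multiplications, and trial division finds the irreducible polynomial in time $\tO(D^{3/2})\le\tO(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
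Check validity at each scale as before. If $D\le\sqrt{n/S}$, compute each coordinate of $f_D$ by reading its $D$ blocks in full. This takes $uDk=nD$ queries. If $D>\sqrt{n/S}$, compute $S$ coordinates in each pass over the input, using one accumulator bit per coordinate. This takes $n\lceil u/S\rceil\le n+n^2/(DS)$ queries. The terms $nD$ and $n^2/(DS)$ form geometric series over their ranges of $D$, so the total is $O(\sqrt{n^3/S}+n\log n)$.
\end{proof}

\subsection{Deterministic Lower Bound}

Fix a scale $D\ge2^{13}\nu^3$, write $M=M_D$, and put
\[r=\frac{16\nu^2u}{D},\qquad p=\frac{2^{10}\nu^3}{D}.\]
Then $r\le u$ is an integer and $p\le1/8$. For a set $R$ of rows, let $\Gamma(R)$ be the set of columns that have a $1$ in some row of $R$.

\begin{lemma}\label{lem:expand}
If $|R|\ge r$, then $|\Gamma(R)|\ge3u/4$.
\end{lemma}
\begin{proof}
View $M$ as a real matrix. The characters of $\F_2^v$ are orthogonal eigenvectors, with eigenvalues $\lambda_\xi=\sum_a(-1)^{\langle\xi,g(a)\rangle}$. We have $\lambda_0=D$. For $\xi\ne0$ we can write
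\[\langle\xi,g(a)\rangle=\mathrm{Tr}\Big(\sum_{j=1}^q\beta_ja^{2j-1}\Big)\]
with $\beta_1,\dots,\beta_q\in\F_D$ not all zero. This polynomial has odd degree at most $2q-1$, so Theorem~\ref{thm:cu} gives $|\lambda_\xi|\le2\nu\sqrt D$.

Let $Z$ be the complement of $\Gamma(R)$. Separating the trivial character from the others,
\[0=\mathbf 1_R^{\top}M\mathbf 1_Z\ge\frac{D|R||Z|}{u}-2\nu\sqrt D\sqrt{|R||Z|}.\]
Hence $|R||Z|\le4\nu^2u^2/D=ru/4$, and $|Z|\le u/4$.
\end{proof}

The next lemma finds a small set of columns on which every $r$ rows have large rank. These columns will be the blocks hidden from one stage.

\begin{lemma}\label{lem:hidden}
Every set $A$ of at least $u/2$ columns has a subset $H$ with $|H|\le2pu$ such that
\[\operatorname{rank}_{\F_2}M[R,H]\ge\frac{u}{16D}\qquad\text{for every set $R$ of $r$ rows.}\]
\end{lemma}
\begin{proof}
Put each element of $A$ into $H$ independently with probability $p$. Consider three conditions:
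\begin{enumerate}
\item[(a)] $|H|\le2pu$.
\item[(b)] Every row has at most $2pD$ ones in the columns $H$.
\item[(c)] $|\Gamma(R)\cap H|\ge pu/8$ for every set $R$ of $r$ rows.
\end{enumerate}
Condition (a) fails with probability at most $e^{-pu/3}$, and (b) with probability at most $ue^{-pD/3}$. By Lemma~\ref{lem:expand}, $|\Gamma(R)\cap A|\ge u/4$, so a given $R$ violates (c) with probability at most $e^{-pu/32}$. There are at most $u^r\le e^{\nu r}=e^{pu/64}$ sets $R$. Thus (c) fails with probability at most $e^{-pu/64}$. Since $pu\ge pD=2^{10}\nu^3$ and $u\le2^\nu$, the three bounds sum to less than $1$. Fix an $H$ satisfying all three conditions.

Given $R$, choose a basis of the row space of $M[R,H]$ from among its rows. Every nonzero column of $M[R,H]$ has a $1$ in some basis row. There are at least $pu/8$ such columns by (c), and each basis row accounts for at most $2pD$ of them by (b). So the basis has at least $u/(16D)$ rows.
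\end{proof}

\begin{lemma}\label{lem:scale}
Suppose a deterministic oblivious branching program with space $S$ and time $T$ computes \textsc{EP}, and let $\ell=\lceil8T/n\rceil$. For every scale $D\ge2^{13}\nu^3\ell$,
\[S+\log\ell\ge\frac{n}{16\kappa D^2}.\]
\end{lemma}
\begin{proof}
Cut the program into $\ell$ stages of at most $n/8$ queries, and let $Q_i$ be the set of positions queried in stage $i$. Call a block \emph{light for stage $i$} if at most $k/2$ of its positions lie in $Q_i$. At most $(n/8)/(k/2)=u/4$ blocks are not light for a given stage.

We choose disjoint sets of blocks $H_1,\dots,H_\ell$ in order. Let $A_i$ consist of the blocks that are light for stage $i$ and lie outside $H_1\cup\dots\cup H_{i-1}$. The earlier sets contain at most $2pu\ell\le u/4$ blocks in total, so $|A_i|\ge u/2$. Take $H_i\subseteq A_i$ from Lemma~\ref{lem:hidden}.

For $c\in\F_2^u$, define an input $x(c)$ block by block:
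\begin{itemize}
\item If $j\in H_i$, the positions of block $j$ in $Q_i$ are set to $0$, and its other positions are set to $c_j$.
\item If $j$ is in no $H_i$, all positions of block $j$ are set to $c_j$.
\end{itemize}
By lightness, block $j$ has weight at least $k/2$ when $c_j=1$. It has weight $0$ when $c_j=0$. So $x(c)$ is $D$-valid and $f_D(x(c))=Mc$. Moreover, the answers to the queries in stage $i$ do not depend on the coordinates of $c$ in $H_i$.

Let $c$ be uniform. For a stage $i$ and a node $w$ in its first layer, follow the program through stage $i$ on $x(c)$, starting at $w$. Let $\mathcal E_{i,w}$ be the event that this path makes statements about at least $r$ distinct coordinates of $f_D$, and that all its statements are correct.

Condition on the coordinates of $c$ outside $H_i$. The path and its statements are now fixed. If they concern fewer than $r$ coordinates of $f_D$, the event does not occur. Otherwise, fix a set $R$ of $r$ of these coordinates. Correctness forces $M[R,H_i]\,c_{H_i}$ to equal a fixed vector, while $c_{H_i}$ is still uniform. By Lemma~\ref{lem:hidden},
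\[\Pr[\mathcal E_{i,w}]\le2^{-u/(16D)}.\]

On every $x(c)$ the program outputs all $u$ coordinates of $f_D$ correctly. Some stage therefore outputs at least $u/\ell\ge r$ of them, and so some event $\mathcal E_{i,w}$ occurs. A union bound gives $1\le\ell\,2^S\,2^{-u/(16D)}$. Substituting $u=n/(\kappa D)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
We first check that $T\ge n$. Take any position, and consider its block at scale $2$. Put exactly $k/2$ ones in this block, one of them at the chosen position, and zeros everywhere else. Then $f_2$ is a column of $M_2$, which is nonzero. Flipping the chosen bit makes the input invalid at scale $2$, and $f_2$ becomes zero. So an oblivious program must query every position.

It follows that $\ell=\lceil8T/n\rceil\le9T/n$. Let $D$ be the least power of two with $D\ge2^{13}\nu^3\ell$. Then $D=O(\nu^3T/n)$. If $D$ is not a scale, then $\kappa D^2>n$. If it is a scale, then $\ell\le n$ and Lemma~\ref{lem:scale} applies. In both cases
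\[n\le16\kappa D^2(S+\nu)=O\!\left(\frac{\nu^7\,T^2(S+\nu)}{n^2}\right).\qedhere\]
\end{proof}

\section{Larger Separations Imply Decision Lower Bounds}\label{sec:barrier}

This section proves Theorem~\ref{thm:barrier}. Fix $F$ and its randomized logspace algorithm. By adding dummy queries, we may assume that every run makes exactly $T\le\poly(n)$ queries and that $T$ is a power of two. Let $m\le\poly(n)$ be an upper bound on $|F(x)|$, and put $E=\lceil\log(m+1)\rceil$.

The hypothesis on $\mathsf P$ will let us compute any $O(\log n)$ bits of useful advice about the input. For a non-oblivious program, the advice can simply name a good random seed. An oblivious program cannot change its queries in response. We instead fix $\tO(\sqrt n)$ query schedules, each made of fragments of many runs, and let the advice say which fragment to use.

\subsection{Few Seeds and the Non-Oblivious Case}

Given seeds $\sigma_1,\dots,\sigma_s$ for the generator of Theorem~\ref{thm:nisan}, let $B_a$ be the deterministic program whose random tape is generated from $\sigma_a$. Let $O_a(x)$ be its output set on $x$. Call $a$ \emph{sound for $x$} if $O_a(x)\subseteq F(x)$.

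\begin{lemma}\label{lem:seeds}
There is a list of $s=O(n\log n)$ seeds, with $s$ a power of two, such that for every input $x$:
\begin{enumerate}
\item More than $s/2$ indices are sound for $x$.
\item For every $y\in F(x)$, more than $s/2$ indices $a$ are sound for $x$ and have $y\in O_a(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$ and $y\in F(x)$. Consider the events ``no statement outside $F(x)$ is printed'' and ``$y$ is printed, and no statement outside $F(x)$ is printed''. Each has probability at least $2/3$ over a uniform tape. Each is decided by a read-once program of polynomial width on the tape, which simulates the algorithm with $x$ and $F(x)$ hardwired and keeps two flags. So each has probability at least $0.6$ over a uniform seed.

For $s$ independent seeds, Hoeffding's inequality bounds by $e^{-s/50}$ the probability that such an event holds for at most $s/2$ of them. There are at most $|\Sigma|^n(m+1)=2^{O(n\log n)}$ events, and a union bound finishes the proof.
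\end{proof}

Fix such a list. It has $O(n\log^3n)$ bits. The set $F(x)$ consists exactly of the statements that lie in more than $s/2$ of the sets $O_a(x)$. Given $x$ and the list, we can therefore compute $F(x)$, and decide which indices are sound, in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}, part 2]
Consider the following process on $x$. Start with $U=F(x)$. In each of $E$ rounds, choose the least sound index $a$ maximizing $|O_a(x)\cap U|$, and remove $O_a(x)$ from $U$. By Lemma~\ref{lem:seeds} and averaging, each round removes at least half of $U$. So $U$ ends up empty.

Define a language whose input consists of $x$, the seed list, a round number $j$ and a bit index $b$. The answer is bit $b$ of the index chosen in round $j$. This language is in $\mathsf P$, and its input length is $N=\tO(n)$. Take the branching program for it provided by the hypothesis, and hardwire everything except $x$. A query to a bit of $x$ is answered by querying the symbol that contains it.

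In this way we compute the index $a$ of each round in space $\polylog(n)$ and time $\tO(n^{1+\varepsilon})$. We then run $B_a$ and copy its outputs. The $E=O(\log n)$ rounds together output exactly $F(x)$.
\end{proof}

\subsection{Oblivious Schedules}

Now assume that the algorithm is oblivious, so that every $B_a$ is oblivious. Let $\mathcal I$ be the set of the $2T-1$ dyadic intervals of $[T]$, arranged as a complete binary tree. A \emph{piece} is a pair $(a,I)\in[s]\times\mathcal I$. If $a$ is sound for $x$, let $O_{a,I}(x)$ be the set of statements that $B_a$ outputs on $x$ during the steps in $I$. Otherwise let $O_{a,I}(x)=\varnothing$.

A \emph{schedule} is a map $h:\mathcal I\to[s]$. It \emph{offers} two kinds of pieces: the pieces $(h(I),I)$ for $I\in\mathcal I$, and all single-step pieces $(a,\{\tau\})$ for $a\in[s]$ and $\tau\in[T]$. Its \emph{gain} on a set $U\subseteq F(x)$ is
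\[\gamma(h,x,U)=\max\{\,|O_{a,I}(x)\cap U| : h\text{ offers }(a,I)\,\}.\]

Let $t$ be the least even integer with $t\ge C\sqrt{n\log n}$, for a sufficiently large constant $C$. Put $K=36t$ and $L=KE$. Call $U$ a \emph{residue of $x$} if it is obtained from $F(x)$ by removing at most $L$ sets of the form $O_{a,I}(x)$.

\begin{lemma}\label{lem:schedules}
There are schedules $h_1,\dots,h_K$ such that, for every $x$ and every residue $U$ of $x$,
\[\sum_{i=1}^K\gamma(h_i,x,U)\ge|U|.\]
They have a joint description of $O(n\log^2n)$ bits, from which they can be evaluated in polynomial time.
\end{lemma}
\begin{proof}
Choose the schedules independently. Each is a uniformly random polynomial of degree less than $t$, over a binary field with at least $\max\{s,2T\}$ and at most $\poly(n)$ elements. We evaluate it at distinct points representing the intervals, and truncate the values to $\log s$ bits. The values of one schedule are uniform and $t$-wise independent. The description has $O(Kt\log n)=O(n\log^2n)$ bits.

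Fix $x$ and a nonempty $U\subseteq F(x)$. Put $\theta=|U|/(18t)$, and call a piece \emph{rich} if $|O_{a,I}(x)\cap U|\ge\theta$. We claim that a random schedule offers a rich piece with probability at least $1-2^{3-t}$.

If some single-step piece is rich, every schedule offers it. Suppose none is. For each $a$, let $N_a$ be the number of intervals $I$ for which $(a,I)$ is rich. These intervals are closed under taking parents, and none of them is a leaf. So the maximal non-rich intervals partition $[T]$, and there are exactly $N_a+1$ of them. This gives
\[|O_{a,[T]}(x)\cap U|\le(N_a+1)\,\theta.\]
By Lemma~\ref{lem:seeds}, the left side has average at least $|U|/2$ over $a\in[s]$. Hence
\[\frac1s\sum_aN_a\ge\frac{|U|}{2\theta}-1=9t-1\ge8t.\]
The number of intervals $I$ for which $(h(I),I)$ is rich is a sum of $t$-wise independent indicators, with mean $\frac1s\sum_aN_a$. By Theorem~\ref{thm:br} it is zero with probability at most $2^{3-t}$. This proves the claim.

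If at least $K/2$ schedules offer a rich piece, their gains sum to at least $K\theta/2=|U|$. The probability that this does not happen is at most
\[2^K\cdot2^{(3-t)K/2}=2^{-18t(t-5)}.\]
There are $\poly(n)$ pieces, so the number of pairs $(x,U)$ with $U$ a residue of $x$ is at most
\[|\Sigma|^n\cdot\poly(n)^L=2^{O(n\log n+t\log^2n)}.\]
For $C$ and $n$ sufficiently large, a union bound over these pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}, part 1]
Fix the schedules of Lemma~\ref{lem:schedules}, and consider the following process on $x$. Start with $U=F(x)$, and run $E$ epochs of $K$ rounds each. In round $i$ of an epoch, choose the lexicographically first piece offered by $h_i$ that maximizes $|O_{a,I}(x)\cap U|$, and remove $O_{a,I}(x)$ from $U$.

Let $U_0$ and $U_1$ be the sets at the start and at the end of an epoch. The current set contains $U_1$ throughout the epoch, so round $i$ removes at least $\gamma(h_i,x,U_1)$ elements. Since $U_1$ is a residue of $x$, Lemma~\ref{lem:schedules} gives $|U_0|-|U_1|\ge|U_1|$. Each epoch thus halves $|U|$, and $U$ ends up empty.

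Associate a \emph{ticket} of $O(\log n)$ bits with each of the $L$ rounds. If the round removes nothing, the ticket says ``skip''. Otherwise the chosen index $a$ is sound, and the ticket records:
\begin{itemize}
\item the chosen piece $(a,I)$;
\item the node at which $B_a$, on input $x$, begins the interval $I$;
\item the symbol that $B_a$ reads in the first step of $I$.
\end{itemize}
Define a language whose input consists of $x$, the parameters, the seed list, the descriptions of the schedules, a round number $j$ and a bit index $b$. The answer is bit $b$ of the ticket of round $j$. The whole process can be simulated in polynomial time, so this language is in $\mathsf P$. Its input length is $N=O(n\log^3n)$. Hardwiring everything except $x$ preserves obliviousness. By the hypothesis, each ticket can therefore be computed by a deterministic oblivious program with space $\polylog(n)$ and time $\tO(n^{1+\varepsilon})$.

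Our program for $F$ goes through the $L$ rounds. In a round that uses the schedule $h_i$, it does the following.
\begin{enumerate}
\item Compute and store the ticket.
\item If the ticket names a single-step piece, then it identifies an edge of $B_a$. Output the statements on that edge, using one dummy query that is made in any case.
\item For each $I\in\mathcal I$ in a fixed order, make the queries that $B_{h_i(I)}$ makes during $I$. If the ticket names the piece $(h_i(I),I)$, use the answers to simulate that piece from the recorded node, and copy its outputs. Otherwise ignore the answers.
\end{enumerate}
The query positions do not depend on the ticket, so the program is oblivious. It copies statements only from actual runs of sound programs, and these cover $F(x)$. Its space is $\polylog(n)$, since nothing is kept between rounds.

Step 3 makes $\sum_{I\in\mathcal I}|I|=T(\log T+1)$ queries, and there are $L=\tO(\sqrt n)$ rounds. The total time is $\tO\big(\sqrt n\,(T+n^{1+\varepsilon})\big)$.
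\end{proof}

\section{A Linear Overhead for Search Problems}\label{sec:search}

This section proves Theorem~\ref{thm:search}. Again $n$ is a large power of two. The problem offers $n$ alternative lists of parities, and the input says which lists are acceptable. We need lists such that no stage of a program can see many of the parities in full.

\begin{lemma}\label{lem:matchings}
There are integers $m\ge n/\polylog(n)$ and $K\le n\cdot\polylog(n)$, with $m\le n$, and sets $e_{a,i}\subseteq[n]$ for $a\in[n]$ and $i\in[m]$, constructible in time $\poly(n)$, such that:
\begin{enumerate}
\item For each $a$, the sets $e_{a,1},\dots,e_{a,m}$ are pairwise disjoint.
\item Each $Q\subseteq[n]$ with $|Q|\le n/4$ contains $e_{a,i}$ for fewer than $K$ pairs $(a,i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:tuz} with $N=n^2$, and with $K$ the least power of two that is at least $n\log^cN$. The graph has $W\ge n$ right vertices and maximum left degree $\Delta\le\polylog(n)$. Partition the right vertices into $n$ groups of size at most $\lceil W/n\rceil\le2W/n$, and identify the groups with $[n]$. Each left vertex gives a subset of $[n]$ of size at most $\Delta$, namely the groups in which it has a neighbor. Any $K$ of these $n^2$ sets cover at least $3n/8$ elements.

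At most $n/16$ elements lie in more than $16n\Delta$ of the sets. Delete these elements from every set. Any $K$ of the resulting sets still cover at least $5n/16>n/4$ elements. So property 2 holds for the whole collection.

Choosing a set and discarding all sets that meet it removes at most $16n\Delta^2$ sets, including the chosen one. From any $n^2/2$ of the sets, we can therefore greedily choose $m=\lfloor n/(32\Delta^2)\rfloor$ pairwise disjoint ones. Do this $n$ times, never reusing a chosen set. This is possible because $nm\le n^2/2$.
\end{proof}

\begin{definition}
In the \textsc{AnyParityList} problem, the input is $(w,x)\in\{0,1\}^n\times\{0,1\}^n$. If $w$ has weight less than $n/2$, the output must be empty. Otherwise the output must be
\[\Big\{\big(a,\,i,\,\textstyle\bigoplus_{j\in e_{a,i}}x_j\big) : i\in[m]\Big\}\]
for some $a\in[n]$ with $w_a=1$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
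The randomized program first computes the weight of $w$, and then makes $\log n$ independent trials. A trial picks a uniform $a\in[n]$, queries $w_a$, and reads $x$ on $e_{a,1},\dots,e_{a,m}$ in order. This takes at most $n+1$ queries, since the sets are disjoint. If $w$ has weight at least $n/2$, the program outputs the parities during the first trial with $w_a=1$. It announces failure if there is no such trial, which has probability at most $1/n$. If $w$ has smaller weight, it outputs nothing and announces success. The program is oblivious and uses space $O(\log n)$.

Now take a deterministic oblivious program with space $S$ and time $T$. It must query every bit of $w$ to decide whether the output is empty, so $T\ge n$. Cut it into $\ell=\lceil4T/n\rceil\le5T/n$ stages of at most $n/4$ queries. If $\ell>nm/(4K)$, then $T\ge\tOm(n^2)$ and we are done. So assume $\ell\le nm/(4K)$.

Call $(a,i)$ \emph{covered} if some single stage queries all the positions of $x$ in $e_{a,i}$. By Lemma~\ref{lem:matchings}, fewer than $\ell K\le nm/4$ pairs are covered. So fewer than $n/2$ indices $a$ have more than $m/2$ covered pairs. Set $w_a=0$ for these indices and $w_a=1$ for all others. Then $w$ has weight at least $n/2$.

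For every $x$, the program must output the full list for some $a$ with $w_a=1$. Some stage therefore correctly outputs the parities of at least $m/(2\ell)$ distinct uncovered pairs that share the same $a$.

Let $x$ be uniform. Fix a stage and a node in its first layer, and condition on the bits of $x$ that this stage queries. The statements along the path from that node are now fixed. Uncovered pairs with the same $a$ have disjoint sets, and each set contains a position that the stage does not query. Their parities are thus still independent and uniform. So the path has the property in the previous paragraph with probability at most $2^{-m/(2\ell)}$.

A union bound over stages and nodes gives $S+\log\ell\ge m/(2\ell)$. Since $\ell\le5T/n$ and $\log\ell=O(\log n)$, we conclude that $T(S+\log n)\ge\Omega(nm)=\tOm(n^2)$.
\end{proof}

\begin{remark}
The overhead in Theorem~\ref{thm:search} is optimal up to polylogarithmic factors, by Adleman's argument \cite{Adl78}. Take a zero-error randomized oblivious program on $O(n)$ bits that succeeds with probability at least $1/2$. By a union bound, there are $O(n)$ fixed choices of its randomness such that on every input at least one succeeds. Run all of them without producing output, and record the first that succeeds. Then run all of them again, copying the outputs of the recorded one only. The result is deterministic and oblivious, with an $O(n)$ factor more time and $O(\log n)$ additional space.
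\end{remark}

\end{document}
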